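# The large-population limit of the randomized Keynesian beauty contest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Start with $N$ independent uniform points in a cube, and repeatedly replace the point farthest from the barycentre by a new uniform point. Grinfeld, Volkov and Wade proved that all but one of the points converge to a random consensus $\xi_N$. They asked, in dimension one, whether $\xi_N$ converges in distribution as $N\to\infty$. We prove that it does in every dimension $d$, and we identify the limit. For the cube $[-1,1]^d$ it is
$$\int_0^1 \frac{\beta(u^{2d+2})}{|\beta(u^{2d+2})|}\,du,$$
where $\beta$ is a $d$-dimensional Brownian motion. We also obtain the scaling limit of the whole trajectory of the barycentre.

## 1. Introduction

### The model

Let $Q=[-1,1]^d$, let $\lambda$ be the uniform probability measure on $Q$, and let $U_1,U_2,\dots$ be independent with law $\lambda$. Fix $N\ge3$ and put $M=N-1$ and $\mathcal C_M=\{U_1,\dots,U_M\}$.

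For $n\ge N$, let $m_n$ be the barycentre of $\mathcal C_{n-1}\cup\{U_n\}$, and let $Y_n$ be a point of this set farthest from $m_n$. Deleting $Y_n$ gives the *core* $\mathcal C_n$. Up to an affine change of coordinates, this is the randomized Keynesian beauty contest of [GVW] with uniform initial condition. It is also called the Jante's law process.

Write $B(x,r)$ for the closed Euclidean ball, and set
$$\mu_n=\frac1M\sum_{x\in\mathcal C_n}x,\qquad \rho_n=\max_{x\in\mathcal C_n}|x-\mu_n|,\qquad B_n=B(\mu_n,\rho_n).$$

### Previous results

Grinfeld, Volkov and Wade [GVW] proved that, almost surely, $\rho_n\to0$ and $\mu_n$ converges to a random point $\xi_N$. For $d=1$ they showed that $\xi_N$ has full support, and they computed moments for a modified model with $N=3$. Kennerberg and Volkov [KV] extended the convergence theorem to a wide class of replacement laws and to multiple replacements. Crane and Volkov [CV] proved that $\xi_N$ is absolutely continuous, as conjectured in [GVW].

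All these results concern fixed $N$. In [GVW, §3.1] the authors ask whether $\xi_N$ has a limit law as $N\to\infty$ when $d=1$. Their simulations show laws close to Beta laws, but apparently different from them. To my knowledge, the existence of a limit was not known in any dimension.

### New results

Let $\omega_d$ be the volume of the unit ball and let $s_0=2^d/\omega_d$. For a standard Brownian motion $\beta$ in $\mathbb R^d$, define
$$\Xi(t)=\int_{1-t}^1\frac{\beta(u^{2d+2})}{|\beta(u^{2d+2})|}\,du,\qquad 0\le t\le1 .$$

**Theorem 1.** *For every $d\ge1$, $\xi_N$ converges in distribution to $\Xi(1)$ as $N\to\infty$. More precisely, let $n(t)=\lfloor s_0N(1-t)^{-d}\rfloor$, and interpret $(\mu_{n(1)},\rho_{n(1)})$ as $(\xi_N,0)$. Then*
$$(\mu_{n(t)},\rho_{n(t)})_{0\le t\le1}\ \Longrightarrow\ (\Xi(t),\,1-t)_{0\le t\le1}$$
*in the uniform topology.*

**Corollary 2.**

(a) *The limit law is rotationally invariant, and its support is the ball inscribed in the cube.*

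(b) *For $d=1$, in the coordinates $[0,1]$ of [GVW], the limit is*
$$\Theta=\int_0^1\mathbf 1\{\beta(u^4)>0\}\,du .$$
*It satisfies*
$$\operatorname{Var}\Theta=\frac14-\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(1/4)}=0.0593\ldots,\qquad \mathbb P(\Theta\le\varepsilon)=\varepsilon^{2+o(1)}\quad(\varepsilon\to0).$$
*Its law is not a Beta law.*

The Beta$(b,b)$ law with this variance has $b\approx1.608$. This is consistent with the values $1.256,\ 1.392,\ 1.509,\ 1.539$ fitted in [GVW] for $N=3,10,50,100$. The law of $\Theta$ belongs to a family of generalized arcsine laws studied in the physics of persistence by Dhar and Majumdar [DM] and by De Smedt, Godrèche and Luck [DGL]. Its variance, tail exponent and non-Beta character appear in that work. We include short proofs.

### The mechanism

The motion of the barycentre, which is of order one, is steered by sampling fluctuations of order $N^{-1/2}$. Let $W$ be white noise on $\mathbb R^d\times(0,\infty)$. For $0\le t<1$ put
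$$W_t(f)=W\big(f\otimes\mathbf 1_{(0,(1-t)^{-d}]}\big),\qquad g_{x,t}(p)=(p-x)\mathbf 1\{|p-x|\le1-t\},$$
and let $G(x,t)=W_t(g_{x,t})$, taken in its continuous version.

For $T<1$, a *solution* on $[0,T]$ is a $1$-Lipschitz path $c$ with $c(0)=0$ and
$$|G(c(t),t)|\,c'(t)=G(c(t),t)\quad\text{for a.e. }t. \tag{1}$$
Thus $c'=G/|G|$ wherever $G\ne0$. The field $G$ is only as regular as Brownian motion, so classical uniqueness theorems do not apply.

**Theorem 3.** *Almost surely, (1) has at most one solution on $[0,T]$. Any random solution, on any probability space carrying $G$, has the law of $\Xi|_{[0,T]}$. No adaptedness is assumed.*

Sections 2–5 show that every subsequential limit of the barycentre solves (1). Section 6 proves Theorem 3 and can be read independently. Section 7 completes the proofs.

## 2. Preliminaries

**Lemma 4.**

(a) *$|Y_n-\mu_n|\ge\rho_n$.*

(b) *Both $|\mu_n-\mu_{n-1}|$ and $\rho_n-\rho_{n-1}$ are at most $4\rho_{n-1}/M$.*

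(c) *$\mathbb E\sup_{j\ge n}\big(|\mu_j-\mu_n|+\rho_j\big)\le C\,\mathbb E\rho_n$, where $C$ depends only on $d$.*

*Proof.* Write $\mu=\mu_{n-1}$, $\rho=\rho_{n-1}$ and $R=|Y_n-m_n|$. We have
$$m_n-\mu=(U_n-\mu)/N,\qquad m_n-\mu_n=(Y_n-m_n)/M.$$
Hence $\rho_n\le NR/M=|Y_n-\mu_n|$, which is (a).

If the core changes at step $n$, then
$$(1-1/N)|U_n-\mu|\le R\le\rho+|U_n-\mu|/N,$$
so $|U_n-\mu|\le3\rho$. It follows that $|U_n-Y_n|\le4\rho$ and $\rho_n\le(N+3)\rho/M$. This gives (b).

For (c) we use the Lyapunov function $F_n=\sum_{x\in\mathcal C_n}|x-\mu_n|^2$ of [GVW]. Removing a point $y$ from $N$ points with barycentre $m$ lowers the centred sum of squares by $(N/M)|y-m|^2$. Therefore
$$F_{n-1}-F_n=\tfrac NM\big(R^2-|U_n-m_n|^2\big)\ge0 .$$
If $|U_n-\mu|\le\rho/2$, then $R\ge5\rho/6$ and the decrease is at least $4\rho^2/9$. Since $\sqrt{F_{n-1}/M}\le\rho$, the quantity $\sqrt{F/M}$ then decreases by at least $2\rho/(9M)$.

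By convexity of $Q$, we have $\lambda(B(\mu,\rho/2))\ge6^{-d}\lambda(B(\mu,3\rho))$. Hence
$$\mathbb E\big[|\mu_n-\mu_{n-1}|+(\rho_n-\rho_{n-1})_+\big]\le C\,\mathbb E\big[\sqrt{F_{n-1}/M}-\sqrt{F_n/M}\big].$$
Summing proves (c). ∎

In Sections 2–5 we fix $S>s_0$ and consider only $n\le2SN$. Constants may depend on $d$ and $S$. The symbol $o(1)$ denotes a quantity tending to zero in probability, uniformly in the indices involved. We use three standard facts about empirical processes.

**(P1)** Semialgebraic sets of bounded complexity form a Vapnik–Chervonenkis (VC) class. For such a class, with probability tending to one,
$$\big|\#\{i\in I:U_i\in A\}-|I|\lambda(A)\big|\le C\big(\sqrt{|I|\lambda(A)\log N}+\log N\big)$$
for all sets $A$ in the class and all integer intervals $I\subset[1,2SN]$. This follows from the relative VC inequalities [BBL, Theorem 5.1] and a union bound over $I$. We work on this event, for a class containing all the sets to which we apply it. Integrating over intersections with half-spaces gives corresponding estimates for sums of coordinates.

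**(P2)** The empirical measure of $U_1,\dots,U_n$ converges to $\lambda$ uniformly over convex sets [RR].

**(P3)** For $x$ and $r$ in bounded sets, and $s\le2S$, put
$$\widehat G_N(x,r,s)=\sqrt{\frac{\omega_d}N}\sum_{i\le sN}\ \sum_{z\in2\mathbb Z^d}(U_i+z-x)\mathbf 1\{|U_i+z-x|\le r\}.$$
The inner sums have mean zero, because the translates $Q+z$ tile space. As functions of $U_i$, their coordinates are finite sums of bounded VC-subgraph classes. By the sequential Donsker theorem [VW, Theorem 2.12.1], $\widehat G_N$ converges in law, in the uniform norm, to a continuous centred Gaussian field $\widehat G$.

If $|x|\le t$, then $B(x,1-t)\subset Q$ and only $z=0$ contributes. Since $\omega_ds_0=2^d$, comparing covariances gives
$$\big(\widehat G(x,1-t,s_0(1-t)^{-d})\big)_{|x|\le t}\ \overset d=\ \big(G(x,t)\big)_{|x|\le t}. \tag{2}$$

Finally, put $r(s)=(s_0/s)^{1/d}$. The ball $B_n$ contains at least $M$ of the first $n$ sample points. So (P1) gives, with $s=n/N$,
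$$\lambda(B_n)\ge1/s-O(N^{-1/3}),\qquad \rho_n\ge r(s)-O(N^{-1/3}). \tag{3}$$

## 3. The corners disappear

Let $n_0=\lfloor s_0N\rfloor$.

**Lemma 5.** *We have $\max_{n\le n_0}|\mu_n|=o(1)$ and $\rho_{n_0}=1+o(1)$. Every point deleted by time $n_0$ has norm at least $1-o(1)$.*

*Proof.* The last assertion follows from the first, (3) and Lemma 4(a). For $d=1$ we have $n_0=N$, and the other assertions are immediate. Let $d\ge2$.

We first extend (P2). Let $f$ be the constant $1$ or a coordinate function. Uniformly over $n\le n_0$ and increasing sequences of convex sets $E_1\subset\dots\subset E_n$,
$$\sum_{i\le n}f(U_i)\mathbf 1\{U_i\in E_i\}=\sum_{i\le n}\int_{E_i}f\,d\lambda+o(N). \tag{4}$$
To see this, split the indices into blocks of length $\varepsilon N$. In each block, sandwich $E_i$ between the first and last set, and apply (P2). The sandwich errors telescope to $O(\varepsilon N)$, and $\varepsilon$ is arbitrary.

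For a given $n$, take $E_i=Q\cap\bigcap_{j=\max(i,M)}^nB_j$. If $U_i\in\mathcal C_n$, then $U_i\in E_i$. Conversely, by Lemma 4(a), $U_i\in\mathcal C_n$ if $U_i$ is interior to $E_i$. Applying (4) to these sets and to their interiors gives
$$M=\sum_{i\le n}\lambda(E_i)+o(N),\qquad M\mu_n=\sum_{i\le n}\int_{E_i}x\,d\lambda+o(N). \tag{5}$$

Fix $s_1\in(1,s_0)$. By (3), there is $\gamma>0$ such that $\rho_j\ge1+4\gamma$ for $j\le s_1N$. Consider times $n\le s_1N$ up to and including the first time at which $|\mu_n|\ge\gamma$. Put $\Lambda_n=\max_{j\le n}\|\mu_j\|_\infty$.

A section of $E_i$ parallel to the first axis is an intersection of intervals whose midpoints lie in $[-\Lambda_n,\Lambda_n]$. If the section is nonempty, its midpoint lies there too. Moreover, $E_i$ contains the tube $\mathcal T$ of points of $Q$ within distance $\gamma$ of the first axis, and the sections in this tube have midpoint zero. Thus
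$$\Big|\int_{E_i}x_1\,d\lambda\Big|\le\Lambda_n\big(\lambda(E_i)-\lambda(\mathcal T)\big).$$
The same bound holds for each coordinate. Now (5) yields $\Lambda_n\le(1-\lambda(\mathcal T))\Lambda_n+o(1)$, so $\Lambda_n=o(1)$. In particular, with probability tending to one, $|\mu_n|$ does not reach $\gamma$ by time $s_1N$. Letting $s_1\uparrow s_0$ and using Lemma 4(b) proves the first assertion.

The lower bound on $\rho_{n_0}$ is (3). For the upper bound, fix any $\gamma>0$ and suppose that $\rho_{n_0}\ge1+2\gamma$. By Lemma 4(b), $\rho_j\ge1+\gamma$ for $s_1N\le j\le n_0$, provided $s_1$ is close enough to $s_0$. For earlier $j$, (3) gives $\rho_j\ge r(s_1)-o(1)$.

So there is a fixed $\gamma'>0$ such that every $B_j$ with $j\le n_0$ contains $B(0,1+\gamma')$ in its interior. No sample point in that ball has been deleted. The number of such points is $s_0N\lambda(B(0,1+\gamma'))+o(N)$. Since $d\ge2$, we have $s_0\lambda(B(0,1+\gamma'))>1$, a contradiction. ∎

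## 4. The balls are asymptotically nested

We first find a time scale much smaller than $\sqrt N$ on which $(\mu_n,\rho_n)$ is usually almost linear. For a block $[n,n+K]$, put $\delta=K/N$ and define its velocity and shrinking rate by
$$v=(\mu_{n+K}-\mu_n)/\delta,\qquad a=(\rho_n-\rho_{n+K})/\delta .$$
By Lemma 4(b), $|v|\le C$ and $a\ge-C$. Call a family of blocks *negligible* if its cardinality times $\delta$ is $o(1)$. Put $\zeta=(\log N)^{-1/5}$.

**Lemma 6.** *There is a random $K\in[N^{1/4},N^{1/3}]$ with the following property. Cover $[n_0,SN]$ by consecutive blocks of length $K$. All but a negligible family of them are* good, *meaning that $|a|\le\log\log N$ and*
$$|\mu_j-\mu_n-\tau v|+|\rho_j-\rho_n+\tau a|\le\zeta\delta,\qquad \tau=(j-n)/N\in[0,\delta]. \tag{6}$$

*Proof.* Consider the powers of $\lfloor\log N\rfloor$ in $[N^{1/4},N^{1/3}]$. Their number is of order $\log N/\log\log N$. Extend the time interval so that its length is a multiple of the largest one.

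For each scale, inscribe a polygon in the graph $(n/N,\mu_n,\rho_n)$, with vertices at the block endpoints. By Lemma 4(b) and boundedness of $\rho_n$, both $\mu_n$ and $\rho_n$ have total variation at most $C$. So the polygons have bounded length, and length increases under refinement. Hence there is a scale $K$ at which refining to $K/\lfloor\log N\rfloor$ adds length at most $C\log\log N/\log N$.

By Markov's inequality, outside a negligible family of blocks we have $|a|\le\log\log N$, and the length added in the block is at most $\delta(\log N)^{-1/2}$. In such a block the chord has length at most $C\delta\log\log N$. The new vertices lie in an ellipsoid with the ends of the chord as foci, so they are within
$$C\delta(\log\log N)^{1/2}(\log N)^{-1/4}$$
of the line through the chord. Measuring this distance at a fixed time coordinate costs a further factor $C\log\log N$.

Between consecutive new vertices, Lemma 4(b) controls $\mu_j$. It also bounds $\rho_j$ above by its value at the preceding vertex and below by its value at the following vertex. These comparisons have errors $O(\delta/\log N)$. This proves (6) for large $N$. ∎

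Write $n_k=n_0+kK$, and let $v_k,a_k$ belong to the block $[n_{k-1},n_k]$. Put
$$\bar a(s)=-r'(s)=\frac{r(s)}{d\,s},\qquad \bar a_k=\bar a(n_k/N).$$

**Proposition 7.** *We have $\rho_n=r(n/N)+o(1)$ for $n_0\le n\le SN$, and*
$$\sum_k\delta\,|a_k-\bar a_k|+\sum_k\delta\,(|v_k|-a_k)_+=o(1). \tag{7}$$

*Proof.* Take a good block $[n,n+K]$. Write $s=n/N$, $\mu=\mu_n$, $\rho=\rho_n$, $r=r(s)$ and $\bar a=\bar a(s)$. Set
$$\varepsilon_N=(\log N)^{-1/6},\qquad e=(\rho-r)_++\varepsilon_N,\qquad w(\theta)=a-v\cdot\theta .$$
Let $\sigma$ be the uniform probability measure on the unit sphere, which is $\{\pm1\}$ when $d=1$. Record the directions of the old points lost during the block in the measure
$$\nu=\frac{r^d}{d\rho^{d-1}K}\sum_{y\in\mathcal C_n\setminus\mathcal C_{n+K}}\delta_{\theta(y)},\qquad\theta(y)=\frac{y-\mu}{|y-\mu|}.$$

*Step 1: an upper bound on $\nu$.* By Lemma 4(a) and (6), each lost point satisfies
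$$\rho-\delta\,w(\theta(y))_+-C\zeta\delta\le|y-\mu|\le\rho .$$
Consider the part of this region whose directions lie in a spherical cap $D$. Its $\lambda$-measure, multiplied by $n$, is at most
$$K\,d\rho^{d-1}r^{-d}\int_D(w_++C\zeta)\,d\sigma .$$
Apply (P1) and integrate over level sets. This gives
$$\int f\,d\nu\le\int f\,w_+\,d\sigma+O(\varepsilon_N) \tag{8}$$
for $f=1$, for $f=w_+$, and for $f(\theta)=(u\cdot\theta)_-$ with $|u|=1$.

*Step 2: balance of mass and first moment.* By (3),
$$1/s-O(\varepsilon_N)\le\lambda(B_n)\le2^{-d}\operatorname{vol}(B_n)=(\rho/r)^d/s\le1/s+O(e).$$
Thus $\lambda(B_n)=1/s+O(e)$ and $\operatorname{vol}(B_n\setminus Q)=O(e)$. Consequently $\int_{B_n}(x-\mu)\,d\lambda=O(e)$.

All the balls $B_j$ in the block lie between the two balls $B(\mu,\rho\pm C\delta\log\log N)$. By Lemma 4(a) and (P1), the set $\mathcal C_{n+K}\setminus\mathcal C_n$ therefore has $K(1/s+O(e))$ points, and the sum of $x-\mu$ over this set is $O(Ke)$.

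As many points are lost as are gained. Also, the sum of $x-\mu$ over the core changes by $M\delta v$. These two facts give
$$\int d\nu=\bar a+O(e),\qquad\int\theta\,d\nu=-v/d+O(e). \tag{9}$$

*Step 3: a dissipation inequality.* By (9),
$$\int w\,d\nu=a\bar a+|v|^2/d+O((1+|a|)e).$$
By (8),
$$\int w\,d\nu\le\int w_+^2\,d\sigma+O(e)=a^2+|v|^2/d-\int w_-^2\,d\sigma+O(e).$$
The terms $|v|^2/d$ cancel, leaving
$$\int w_-^2\,d\sigma\le a(a-\bar a)+C(1+|a|)e. \tag{10}$$

We also need a positive lower bound on $a$. If $v\ne0$, use (8) and (9) with $f=(v\cdot\theta)_-/|v|$ to get
$$|v|/d\le a_++|v|/(2d)+Ce .$$
Hence $|v|\le2d\,a_++Ce$. Taking $f=1$ now gives $\bar a\le(2d+1)a_++Ce$.

So if $e$ is below a small constant, $a$ is bounded below by a positive constant. Dividing (10) by $a$ then gives
$$a\ge\bar a-Ce. \tag{11}$$
For larger $e$, (11) holds with a larger $C$, because $a$ is bounded below.

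*Step 4: conclusion.* Put $\Delta_k=\rho_{n_k}-r(n_k/N)$. By Lemma 5, $\Delta_0=o(1)$. On good blocks, (11) gives
$$\Delta_k-\Delta_{k-1}\le C\delta\big((\Delta_{k-1})_++\varepsilon_N\big).$$
On the other blocks the increment is at most $C\delta$. Gronwall's inequality and (3) give $\max_k|\Delta_k|=o(1)$. Lemma 4(b) and (3) extend this to all $n$.

We now know that $e=o(1)$. Thus $a_k-\bar a_k\ge-o(1)$ on good blocks, and $a_k-\bar a_k\ge-C$ on all blocks. The sum $\sum_k\delta(a_k-\bar a_k)$ telescopes to $o(1)$. It follows that $\sum_k\delta|a_k-\bar a_k|=o(1)$.

Outside a negligible family of blocks, we therefore have $a=\bar a+o(1)$ and, by (10), $\int w_-^2\,d\sigma=o(1)$. This forces $|v|\le a+o(1)$: if $|v|\ge a+\gamma$, then $w\le-\gamma/2$ on a cap whose measure is bounded below in terms of $\gamma$. On the remaining blocks $(|v|-a)_+\le C$. This proves (7). ∎

## 5. The direction of motion

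A *hole at time $n$* is a point of $B_n$ that is either a sample point deleted by time $n$, or a translate $U_i+z$ with $i\le n$ and $z\in2\mathbb Z^d\setminus\{0\}$. Since the core has barycentre $\mu_n$, we have the exact identity
$$\widehat G_N(\mu_n,\rho_n,n/N)=\sqrt{\frac{\omega_d}N}\sum_{\text{holes }y}(y-\mu_n). \tag{12}$$
We show that, at most times, all but $o(\sqrt N)$ of the holes lie at the front of the moving ball. Write $G^N_k$ for the left side of (12) at $n=n_k$.

**Proposition 8.** $\displaystyle\sum_k\delta\,\Big||G^N_k|\,v_k-\bar a_kG^N_k\Big|=o(1)$.

*Proof.* Let $\ell_n(\theta)=\rho_n+\mu_n\cdot\theta$ be the support function of $B_n$. By (7) and Lemma 4(b),
$$\ell_n(\theta)\le\ell_j(\theta)+o(1)\qquad(n_0\le j\le n,\ |\theta|=1). \tag{13}$$

Assign a direction $\theta_y$ to each hole $y$ at time $n$, as follows.

- If $y=Y_j$ with $j>n_0$, put $\theta_y=(y-\mu_j)/|y-\mu_j|$. By Lemma 4(a),
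$$\ell_n(\theta_y)\ge y\cdot\theta_y\ge\ell_j(\theta_y).$$
- Otherwise $|y|\ge1-o(1)$, by Lemma 5 or because $y$ is a translate. Put $\theta_y=y/|y|$. By Lemma 5, there is a single nonnegative $\varepsilon'=o(1)$ such that
$$\ell_n(\theta_y)\ge y\cdot\theta_y\ge\ell_{n_0}(\theta_y)-\varepsilon'.$$

In both cases, (13) gives $(y-\mu_n)\cdot\theta_y\ge\rho_n-o(1)$. Since $y\in B_n$,
$$y-\mu_n=\rho_n\theta_y+o(1). \tag{14}$$

Call a hole *young* if it is of the first kind and $n-j\le N^{5/12}$. Call all other holes *old*. Young holes contribute $O(N^{-1/12})$ to (12).

Fix a small $\gamma>0$, and cover the sphere by finitely many closed caps of diameter at most $\gamma$. For one such cap $D$, define
$$\varphi_k=\sum_{i=1}^k\delta\Big(\max_{\theta\in D}v_i\cdot\theta-a_i+N^{-1/20}\Big),\qquad \underline\varphi_k=\min(-\varepsilon',\varphi_0,\dots,\varphi_k).$$
By (7), the total upward variation of $\varphi$ is $o(1)$.

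Call $k$ *marked* if there is an old hole at time $n_k$ with $\theta_y\in D$. We claim that $\varphi_k\ge\underline\varphi_{k-1}$ for marked $k$. For a hole of the second kind,
$$\varphi_k\ge\ell_{n_k}(\theta_y)-\ell_{n_0}(\theta_y)\ge-\varepsilon'.$$
For a hole of the first kind, let $n_i$ be the first block endpoint at or after $j$. Then $k-i\ge N^{1/12}-1$ and $\ell_{n_i}(\theta_y)\le\ell_j(\theta_y)+C\delta$. Hence
$$\varphi_k-\varphi_i\ge-C\delta+N^{-1/20}(k-i)\delta\ge0 .$$
This proves the claim.

At marked indices, the nonnegative sequence $\varphi-\underline\varphi$ therefore has the same increment as $\varphi$. This sequence starts at $\varepsilon'$ and has upward variation $o(1)$, so its downward variation is also $o(1)$. Thus
$$\sum_{k\text{ marked}}\delta\Big(a_k-\max_{\theta\in D}v_k\cdot\theta\Big)_+=o(1).$$

Apply this to each of the finitely many caps, and use (7). Outside a negligible family of blocks, $|v_k|\le\bar a_k+o(1)$, and every old hole has a unit vector $\theta$ within $\gamma$ of $\theta_y$ such that $v_k\cdot\theta\ge\bar a_k-o(1)$. These two inequalities force $v_k=\bar a_k\theta+o(1)$. By (14), every old hole then satisfies
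$$\Big|\frac{y-\mu_{n_k}}{\rho_{n_k}}-\frac{v_k}{\bar a_k}\Big|\le2\gamma,$$
and $|v_k|/\bar a_k=1+o(1)$ whenever an old hole exists.

Hence the sum $\Sigma$ of $y-\mu_{n_k}$ over the old holes satisfies $\big||\Sigma|v_k-\bar a_k\Sigma\big|\le C\gamma|\Sigma|$. By (P3), $\sup|\widehat G_N|$ is tight. So the sum in the proposition is at most $C\gamma\sup|\widehat G_N|+o(1)$, and $\gamma$ is arbitrary. ∎

**Proposition 9.** *For $T<1$, the processes $(\mu_{n(t)})_{t\le T}$ are tight. Every subsequential limit can be coupled with $G$ so that it solves (1).*

*Proof.* Take $S=s_0(1-T)^{-d}$. Let $c^N(s)$ interpolate the points $(n_k/N,\mu_{n_k})$ linearly. These paths are uniformly Lipschitz and are within $o(1)$ of $\mu_{\lfloor sN\rfloor}$. Pass to a subsequence and an almost sure representation in which $(c^N,\widehat G_N)\to(\tilde c,\widehat G)$ uniformly and the errors in Lemma 5 and Propositions 7 and 8 tend to zero.

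The derivatives of $c^N$ converge weak-$*$ in $L^\infty$ to $\tilde c'$. Lemma 5 gives $\tilde c(s_0)=0$, and (7) gives $|\tilde c'|\le\bar a$. The step functions $G^N_k$ converge uniformly to $\tilde g(s)=\widehat G(\tilde c(s),r(s),s)$. Proposition 8 therefore gives $|\tilde g|\tilde c'=\bar a\,\tilde g$ almost everywhere. Substitute $t=1-r(s)$ and use (2). ∎

## 6. The limit equation

We prove the following statement, which implies Theorem 3.

> $(*)$ For every $\varepsilon>0$ there is a path $\Xi'$, measurable with respect to $W$, whose law is within Prokhorov distance $\varepsilon$ of that of $\Xi|_{[0,T]}$. Moreover, on an event of probability at least $1-\varepsilon$, every solution is uniformly within $\varepsilon$ of $\Xi'$.

If only $G$ is given, we first enlarge the probability space so that it carries $W$.

Consider the fields $W_{t'}(g_{x,t})$ and $W_{t'}(\mathbf 1_{B(x,1-t)})$ for $|x|\le4$ and $t,t'\le T$. The variances of their increments are bounded by a constant times the distance between the parameters. Let $Z$ be one plus the sum of their $C^{1/3}$ norms, including the supremum norms. By the theorems of Kolmogorov and Fernique, $\mathbb E\exp(\kappa Z^2)<\infty$ for some $\kappa>0$.

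Throughout this section, $h$ is small, $T/h$ is an integer, $t_k=kh$ and $r_k=1-t_k$. Given centres $c_k$ with $|c_{k+1}-c_k|\le h$, the balls $\mathsf B_k=B(c_k,r_k)$ are nested. Let $P_k$ be the orthogonal projection in $L^2(\mathsf B_k)$ onto the affine functions. It acts componentwise, and its values are extended by zero outside $\mathsf B_k$.

### 6.1 The field along an adapted sequence

We use adaptive Gaussian conditioning, a standard device (see, for example, [Bo]). Suppose we observe $W(\phi_1),\dots,W(\phi_m)$ in turn, where each kernel is a measurable function of the earlier observations. Given the observations, $W$ has the conditional law it would have if the kernels had been fixed in advance. This follows by induction, because each kernel is deterministic given the earlier observations.

Consequently, for kernels $\phi,\phi'$ determined by the observations:

- **(G1)** $W(\phi)$ and $W(\phi')$ are conditionally jointly Gaussian, and the conditional variance of $W(\phi)$ is at most $\|\phi\|_2^2$.
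- **(G2)** If $\phi$ is orthogonal to every $\phi_i$, then $W(\phi)$ has conditional mean zero, and its conditional covariance with $W(\phi')$ is $\langle\phi,\phi'\rangle$.

All our kernels are linear combinations of members of finite-dimensional families on which $W$ has a continuous version. Evaluation at random parameters is therefore well defined.

**Lemma 10.** *Let $c_0=0$, $|c_{k+1}-c_k|\le h$ and $X_k=G(c_k,t_k)$. Suppose that, for each $k$, the variables $c_0,\dots,c_{k+1},X_0,\dots,X_k$ are determined by an adaptive sequence of observations $W_t(f)$ with $t\le t_k$ and $f$ affine on $\mathsf B_k$. Then $(X_k)$ has the law of $(X(t_k))$, where*
$$X(t)=\sqrt I\,(1-t)^{-d}\,\beta\big((1-t)^{2d+2}\big),\qquad I=\frac{\omega_d}{d+2}.$$

*Proof.* Write $g_k=g_{c_k,t_k}$. For every $x$,
$$\int g_{k+1}\,dp=0,\qquad\int g_{k+1}(p)(p-x)^{\mathsf T}dp=I\,r_{k+1}^{d+2}\,\mathrm{Id}.$$
Since $\mathsf B_{k+1}\subset\mathsf B_k$, it follows that $P_kg_{k+1}=(r_{k+1}/r_k)^{d+2}g_k$, whatever the centres are. Hence
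$$X_{k+1}-(r_{k+1}/r_k)^{d+2}X_k=W_{t_k}(g_{k+1}-P_kg_{k+1})+(W_{t_{k+1}}-W_{t_k})(g_{k+1}).$$
The kernel on the right is orthogonal to all the observed kernels, and its Gram matrix does not depend on the centres. By (G1) and (G2), $(X_k)$ has the same law as when all the centres are zero.

For $t'\le t$, the covariance of $G(0,t')$ and $G(0,t)$ is $I(1-t')^{-d}(1-t)^{d+2}\,\mathrm{Id}$. This is also the covariance of $X$. ∎

Note that $\int_0^tX(u)/|X(u)|\,du=\Xi(t)$.

### 6.2 Proof of $(*)$ for $d=1$

Fix $\alpha>0$. With $\operatorname{sgn}0=1$, define
$$c_0^\pm=0,\qquad c^\pm_{k+1}=c_k^\pm+h\operatorname{sgn}\big(G(c_k^\pm,t_k)\pm\alpha\big).$$
Work on the event $CZh^{1/3}<\alpha$, whose probability tends to one as $h\to0$.

Every solution satisfies $c(t_k)\le c_k^++2h$, by induction on $k$. The inductive step is clear if $c(t_k)\le c_k^+$ or if $c^+$ steps up. Otherwise $0<c(t_k)-c_k^+\le2h$ and $G(c_k^+,t_k)<-\alpha$. Then $G(c(t),t)<0$ throughout the step, so $c$ also decreases by $h$. The same induction gives $c(t_k)\ge c_k^--2h$ and $c_k^-\le c_k^++2h$.

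Lemma 10 applies to each of the two schemes, so
$$\mathbb E(c_k^+-c_k^-)=2h\sum_{i<k}\mathbb P(|X(t_i)|\le\alpha)\le C\alpha .$$
Hence $\max_k\mathbb E|c_k^+-c_k^-|\le C\alpha+o(1)$. The interpolated paths are $1$-Lipschitz, so $\max_k|c_k^+-c_k^-|\to0$ in probability as first $h\to0$ and then $\alpha\to0$. In the same limit, Lemma 10 shows that $c^+$ converges in law to $\Xi$. This proves $(*)$ for $d=1$.

### 6.3 A stable scheme for $d\ge2$

We construct an approximate flow that is almost Lipschitz, and then compare arbitrary solutions with it. The idea of deducing uniqueness from a Hölder flow is due to van Kampen and, for Davie's path-by-path uniqueness theorem, to Shaposhnikov [Sh].

Fix $\alpha>0$. Choose a smooth map $\Psi$, the gradient of a radial function, with $|\Psi|\le1$ and $\Psi(x)=x/|x|$ for $|x|\ge\alpha$. Constants may now depend on $\alpha$. Put
$$\eta=h^{1/3},\qquad\Psi_h=(1-\eta)\Psi .$$
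A nonnegative function $\chi$ on $\mathbb R^d$ with bounded Hessian satisfies Glaeser's inequality $|\nabla\chi|^2\le2\|D^2\chi\|_\infty\chi$. Apply it to $1-\Psi_h\cdot\theta$. Since $D\Psi_h$ is symmetric,
$$|D\Psi_h(x)\theta|^2\le C\big(1-\Psi_h(x)\cdot\theta\big)\qquad(|\theta|=1). \tag{15}$$

Let $\psi$ be a smooth probability density with compact support in $(0,1)$. For $|y-x|<h$, write $x_z=x+z(y-x)$ and define
$$f_{k,x,y}=\int\psi(z)\,g_{x_z,\,t_k+zh}\,dz,\qquad A_k(x,y)=W_{t_k}(f_{k,x,y}).$$
The scheme is
$$c_{k+2}=c_{k+1}+h\,\Psi_h\big(A_k(c_k,c_{k+1})\big). \tag{16}$$
For $j<k$, let $\Phi_{j,k}(x,y)$ be the value of $c_k$ when the scheme starts from $(c_j,c_{j+1})=(x,y)$. Put
$$\Omega=\{(x,y):|x|<2,\ |y-x|<(1-\eta)h\}.$$

**Kernel estimates.** Let $v=(y-x)/h$. For $p\in\mathbb R^d$, let $\tau$ be the unique real root of $|p-x_\tau|+\tau h=r_k$. Then
$$f_{k,x,y}(p)=\int_{-\infty}^{\tau}\psi(z)(p-x_z)\,dz .$$
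This function vanishes outside $B(x,r_k)$ and is affine on $B(y,r_{k+1})$. It is smooth in $(x,y,p)$, because $\tau$ is continuous everywhere and smooth where $0<\tau<1$. So $A_k$ has a smooth version, whose derivatives are obtained by differentiating the kernel.

Let $\dot f$ be the derivative of the kernel in a direction $(\dot x,\dot y)$. Put $q=|\dot x|+|\dot y|$, $\dot x_z=(1-z)\dot x+z\dot y$ and $\theta=(p-x_\tau)/|p-x_\tau|$. Implicit differentiation gives
$$\dot f(p)=\psi(\tau)(r_k-\tau h)\,\frac{\theta\,(\theta\cdot\dot x_\tau)}{h(1-v\cdot\theta)}-\int_{-\infty}^\tau\psi(z)\,\dot x_z\,dz .$$
On the shell $0<\tau<1$ we have $dp=h(1-v\cdot\theta)(r_k-\tau h)^{d-1}\,d\tau\,d\theta$. Therefore, for every matrix $L$,
$$\|\dot f\|_1\le Cq,\qquad\|L\dot f\|_2^2\le Cq^2\Big(|L|^2+\frac1h\sup_{|\theta|=1}\frac{|L\theta|^2}{1-v\cdot\theta}\Big). \tag{17}$$
In particular, $\|\dot f\|_2\le Cqh^{-2/3}$ when $|v|\le1-\eta$.

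**Lemma 11.** *For each finite $m$ and all sufficiently small $h$,*
$$\sup_{j<k\le T/h}\ \sup_{(x,y)\in\Omega}\mathbb E|\nabla\Phi_{j,k}(x,y)|^m\le C_m .$$

*Proof.* Fix $m\ge2$, a starting index $j$, initial data in $\Omega$, and a unit direction in $\mathbb R^{2d}$. Let $J_k$ be the derivative of $c_k$ in this direction. Put $D_k=J_{k+1}-J_k$ and $q=|J_k|+|J_{k+1}|$.

Write $A_k=A_k(c_k,c_{k+1})$ and $H_k=W_{t_k}(\dot f)$, where $\dot f$ is the derivative of $f_{k,c_k,c_{k+1}}$ in the direction $(J_k,J_{k+1})$. Then
$$D_{k+1}=h\,D\Psi_h(A_k)H_k .$$

Let $k>j$. Write $\mathbb E_k$ for conditional expectation given the observations $(A_i,H_i)_{j\le i<k}$, and $\|\cdot\|_{m,k}$ for the conditional $L^m$ norm. Put $Z_k=\mathbb E_kZ$. These observations determine $c_k,c_{k+1},J_k$ and $J_{k+1}$. Their kernels are all affine on $\mathsf B_k$.

*Conditional mean.* The kernel $\dot f-P_k\dot f$ is orthogonal to all the observed kernels. By the $L^1$ bound in (17), the coefficients of the affine function $P_k\dot f$ are $O(q)$. Thus $\|P_k\dot f\|_2\le Cq$ and $|W_{t_k}(P_k\dot f)|\le CqZ$. The kernel of $A_k$ is bounded. So (G1) and (G2) give
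$$|\mathbb E_kH_k|\le CqZ_k,\qquad|\operatorname{Cov}_k(A_k,H_k)|\le Cq .$$
Gaussian integration by parts now yields
$$|\mathbb E_kD_{k+1}|\le ChqZ_k . \tag{18}$$

*Conditional fluctuations.* Let $H^\circ=H_k-\mathbb E_kH_k$. The velocity in the kernel is $v=\Psi_h(A_{k-1})$. By (15), (17) and (G1),
$$\|D\Psi_h(A_{k-1})H^\circ\|_{m,k}\le Cqh^{-1/2},\qquad\|H^\circ\|_{2m,k}\le Cqh^{-2/3}.$$
Also $|A_k-A_{k-1}|\le CZh^{1/3}$. This difference is conditionally Gaussian, so its conditional $L^{2m}$ and $L^1$ norms are comparable. Hence $\|A_k-A_{k-1}\|_{2m,k}\le CZ_kh^{1/3}$.

Decompose
$$D\Psi_h(A_k)H_k=D\Psi_h(A_k)\,\mathbb E_kH_k+D\Psi_h(A_{k-1})H^\circ+\big(D\Psi_h(A_k)-D\Psi_h(A_{k-1})\big)H^\circ .$$
The preceding bounds give
$$\|D_{k+1}\|_{m,k}\le Cq\,b_k,\qquad b_k=h^{1/2}+h^{2/3}Z_k . \tag{19}$$

*Iteration.* Put $V_k=|J_{k+1}|^m+|D_k|^m$, so that $q^m\le CV_k$. We use the inequality
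$$|J+D|^m\le|J|^m+m|J|^{m-2}J\cdot D+C\big(|J|^{m-2}|D|^2+|D|^m\big).$$
Together with (18) and (19), it gives
$$\mathbb E_kV_{k+1}\le V_k\big(1+C(hZ_k+b_k^2+b_k^m)\big)\le V_k\exp\big(Ch(Z_k+h^{1/3}Z_k^2)\big).$$
For the first step, the bound $\|\dot f\|_2\le Cqh^{-2/3}$ gives $\mathbb EV_{j+1}\le C$.

Let $R_k=Ch\sum_{j<i<k}(Z_i+h^{1/3}Z_i^2)$. Then $(V_ke^{-R_k})_{k>j}$ is a supermartingale. The sum defining $R_k$ has at most $1/h$ terms. Applying Jensen's inequality to this sum and then to the conditional expectations gives
$$\mathbb Ee^{R_k}\le\mathbb E\exp\big(C(Z+h^{1/3}Z^2)\big)\le C$$
for small $h$. By Cauchy–Schwarz, $\mathbb EV_k^{1/2}\le C$. Since $m$ was arbitrary, the lemma follows. ∎

### 6.4 Proof of $(*)$ for $d\ge2$

Fix a large $m>2d$. By Lemma 11 and Markov's inequality, the event
$$\mathcal E_h=\Big\{Z\le\log(1/h),\quad\sum_{j<k}\int_\Omega|\nabla\Phi_{j,k}|^m\le h^{-3}\Big\}$$
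has probability tending to one.

Apply Morrey's inequality on the convex sets $\{|x-x_*|<h,\ |y-x|<(1-\eta)h\}$ with $|x_*|\le1$. After scaling by $1/h$, these sets have bounded diameter and contain a ball of fixed radius, so the constant is uniform. On $\mathcal E_h$ we obtain
$$|\Phi_{j,k}(x,y)-\Phi_{j,k}(x,y')|\le Ch^{-3/m}|y-y'|^{1-2d/m} \tag{20}$$
for all $j<k$, all $|x|\le1$ and all $y,y'\in B(x,(1-\eta)h)$.

Let $(c_k)$ be the scheme (16) started from $c_0=c_1=0$, and let $X_k=G(c_k,t_k)$. Lemma 10 applies, with the observations $A_0,\dots,A_{k-1},X_0,\dots,X_k$. Work on the event
$$\mathcal E_h\cap\{\min_k|X_k|>2\alpha\}.$$

Let $c$ be any solution. Let $t_*$ be the first time at which $|G(c(t),t)|\le\alpha$, or $T$ if there is no such time. Before $t_*$ we have $c'=\Psi(G(c,t))$.

Put $y_j=(1-\eta)c(t_j)$, so that $|y_{j+1}-y_j|\le(1-\eta)h$. For $t_{j+2}\le t_*$,
$$y_{j+2}=y_{j+1}+\int_{t_{j+1}}^{t_{j+2}}\Psi_h\big(G(c(t),t)\big)\,dt .$$
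Compare this with $\tilde y_{j+2}=y_{j+1}+h\Psi_h(A_j(y_j,y_{j+1}))$. The parameters at which the noise is evaluated in the two expressions differ by $O(\eta)$. So, for small $h$,
$$|y_{j+2}-\tilde y_{j+2}|\le CZh\eta^{1/3}=CZh^{10/9}\le h^{11/10}.$$

For $0<t_k\le t_*$, the flow property gives
$$y_k-\Phi_{0,k}(y_0,y_1)=\sum_{j=0}^{k-2}\big[\Phi_{j+1,k}(y_{j+1},y_{j+2})-\Phi_{j+1,k}(y_{j+1},\tilde y_{j+2})\big].$$
By (20), the right side has norm at most
$$Ch^{-1-3/m+(11/10)(1-2d/m)}\le Ch^{1/20},$$
provided $m$ was chosen large enough. Since $y_0=0$ and $|y_1|\le(1-\eta)h$, (20) gives the same bound for $\Phi_{0,k}(y_0,y_1)-c_k$. Therefore
$$|c(t_k)-c_k|\le Ch^{1/20}\qquad(t_k\le t_*). \tag{21}$$

Take the last $t_k\le t_*$. Then $|G(c(t_*),t_*)-X_k|\le CZh^{1/60}<\alpha$ for small $h$. So $|G(c(t_*),t_*)|>\alpha$, and hence $t_*=T$. Thus (21) holds on the whole interval, simultaneously for all solutions.

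On the same event, $|A_k-X_k|\le CZh^{1/3}$, so
$$c_k=h\sum_{i<k}X_i/|X_i|+o(1)$$
uniformly in $k$. Let $\Xi'$ interpolate these Riemann sums. By Lemma 10, $\Xi'$ converges in law to $\Xi$ as $h\to0$.

Finally,
$$\mathbb P\big(\min_k|X_k|\le2\alpha\big)\le\mathbb P\big(\min_{t\le T}|X(t)|\le2\alpha\big).$$
The right side tends to zero with $\alpha$, because Brownian motion in dimension $d\ge2$ does not return to the origin. Choosing first $\alpha$ and then $h$ small proves $(*)$. This completes the proof of Theorem 3. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** Fix $T<1$. By Propositions 7 and 9 and Theorem 3, $(\mu_{n(t)},\rho_{n(t)})$ converges in law to $(\Xi(t),1-t)$ uniformly on $[0,T]$. By Lemma 4(c),
$$\limsup_{N\to\infty}\ \mathbb E\sup_{T\le t\le1}\big(|\mu_{n(t)}-\mu_{n(T)}|+\rho_{n(t)}\big)\le C(1-T),$$
where $C$ depends only on $d$. Also $|\Xi(t)-\Xi(T)|\le1-T$ for $t\ge T$. Let $T\uparrow1$. ∎

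**Proof of Corollary 2.** (a) Rotational invariance and the bound $|\Xi(1)|\le1$ are clear. Fix a unit vector $\theta$ and $p\in(0,1)$. With positive probability, $\beta(u^{2d+2})$ is close to $\theta$ for $u\in[\varepsilon,p-\varepsilon]$ and close to $-\theta$ for $u\in[p+\varepsilon,1]$. So $(2p-1)\theta$ belongs to the support. These points fill the open unit ball.

(b) For $u<v$, the correlation of $\beta(u^4)$ and $\beta(v^4)$ is $(u/v)^2$. The covariance of the indicators that they are positive is therefore $(2\pi)^{-1}\arcsin((u/v)^2)$. Hence
$$\operatorname{Var}\Theta=\frac1{2\pi}\int_0^1\arcsin(w^2)\,dw=\frac14-\frac1\pi\int_0^1\frac{w^2\,dw}{\sqrt{1-w^4}}=\frac14-\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(1/4)} .$$

For the lower bound on the tail, the arcsine law for the last zero gives
$$\mathbb P(\Theta\le\varepsilon)\ge\mathbb P(\beta<0\text{ on }[\varepsilon^4,1])=\pi^{-1}\arcsin(\varepsilon^2).$$

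For the upper bound, let $O_t=e^{2t}\beta(e^{-4t})$. This is a stationary Ornstein–Uhlenbeck process with generator $\mathcal L=2\partial_x^2-2x\partial_x$, and
$$\Theta=\int_0^\infty e^{-t}\mathbf 1\{O_t>0\}\,dt.$$
If $\Theta\le\varepsilon$, then $O$ is positive for total time at most $1$ before time $\log(1/\varepsilon)$. By Markov's inequality and the Feynman–Kac formula,
$$\mathbb P(\Theta\le\varepsilon)\le e^\kappa\varepsilon^{\lambda_\kappa}\qquad(\kappa>0),$$
where $\lambda_\kappa$ is the lowest eigenvalue of $-\mathcal L+\kappa\mathbf 1_{x>0}$ in Gaussian $L^2$.

The Gaussian Sobolev space embeds compactly in $L^2$. So, as $\kappa\to\infty$, $\lambda_\kappa$ increases to the lowest Dirichlet eigenvalue of $-\mathcal L$ on $(-\infty,0)$. That eigenvalue is $2$, with positive eigenfunction $-x$. This proves the tail estimate.

The law of $\Theta$ is symmetric about $1/2$. If it were a Beta law, the tail exponent would force it to be Beta$(2,2)$. That law has variance $1/20\ne\operatorname{Var}\Theta$. ∎
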